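\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
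\renewcommand{\Im}{\operatorname{Im}}

\title{A Characterization of Archimedean Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which semirings (preprimes) of a real polynomial algebra are Archimedean. For finitely many generators $f_1,\dots,f_r$ this settles when every strictly positive polynomial on a compact set $\{f_1\geq 0,\dots,f_r\geq 0\}$ is a nonnegative combination of products of the $f_i$. The criterion is geometric and consists of a condition at infinity, a condition at complex points and a peak point condition. It is the counterpart for semirings of the theorems of Schm\"udgen for preorderings and of Jacobi and Prestel for quadratic modules, and it extends Handelman's theorem from linear to arbitrary constraints. Applications concern the moment problem, concave constraints, a Positivstellensatz with $2d$ prescribed squares in $d$ variables, and decidability.
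\end{abstract}

\section{Introduction}

Let $f=(f_1,\dots,f_r)$ be a tuple of real polynomials in $d$ variables, and let $\K(f)\subseteq\RR^d$ be the set where all of them are nonnegative. The simplest positivity certificates on $\K(f)$ are the nonnegative combinations of the monomials $f^\beta=f_1^{\beta_1}\cdots f_r^{\beta_r}$. They form the semiring $\S(f)$. If $\K(f)$ is compact, then by Krivine's Archimedean Positivstellensatz \cite{krivine} all strictly positive polynomials on $\K(f)$ have such a certificate if and only if $\S(f)$ is Archimedean. Everything therefore depends on recognizing this property.

For the other two standard cones of real algebraic geometry the corresponding problem is solved. A finitely generated preordering is Archimedean exactly when its semialgebraic set is compact \cite{sch91,bw}. For quadratic modules there is the valuation-theoretic criterion of T.~Jacobi and A.~Prestel \cite{jp}, which S.~Wagner \cite{wagner} turned into a decision procedure. For semirings, the case of linear $f_i$ is D.~Handelman's theorem \cite{handelman}. For nonlinear $f_i$ compactness is far from sufficient, and we know of no general criterion in the literature. The Archimedean property is either enforced by adding generators or verified by an explicit identity, see e.g.\ \cite{lasserre,ss,sch24,hvz}. The present work grew out of the paper \cite{ss} of K.~Schm\"udgen and M.~Sch\"otz, where many Positivstellens\"atze are obtained in this way.

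Our purpose is to give a necessary and sufficient geometric criterion. It is obviously necessary that $f_1,\dots,f_r$ generate the polynomial algebra. Assuming this, we prove (Theorem~\ref{mainfg}) that \emph{$\S(f)$ is Archimedean if and only if the following three conditions hold:}
\begin{itemize}
\item \emph{For some $\varepsilon>0$, the set of points $z\in\CC^d$ at which all $f_i(z)$ lie in the closed sector $|\arg w|\leq\varepsilon$ is bounded.}
\item \emph{For each $z\in\CC^d\setminus\K(f)$ there is a monomial with $|f^\beta(z)|>\max_{\K(f)}f^\beta$.}
\item \emph{Each point of $\K(f)$ is the unique maximizer on $\K(f)$ of a product of positive real powers of the inactive constraints, and the second order sufficient optimality conditions hold there with strict complementarity.}
\end{itemize}
None of the three conditions follows from the other two, even for $\K(f)$ an interval in $\RR$. The criterion is deduced from a characterization of arbitrary Archimedean semirings of polynomials (Theorem~\ref{main}), which covers all finitely generated real algebras.

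The proof has an algebraic and an analytic half. The first condition is equivalent to the existence of \emph{some} order unit $u$. This already gives a Positivstellensatz with powers of $u$ as denominators, and the difficulty is to remove them. For preorderings this is done by an algebraic trick with squares \cite{bw}, which is not available here. Instead we complete the polynomials in the order unit norm. The second condition says that the resulting Banach algebra has spectrum $\K(f)$. The main observation is that the set
\[
\cL=\{\,b \mid \exp(Nb)\text{ is an interior point of the closed semiring for some }N\in\NN\,\}
\]
is open and \emph{convex}. Hence the logarithms of the peak functions supplied by the third condition can be patched together. Laplace's method in the complex domain then shows that $1$ is an interior point of the semiring.

Let us indicate the closest earlier work. The condition at infinity rests on a Nullstellensatz (Proposition~\ref{nullstellensatz}) that is a variant of a theorem of M.~Einsiedler and S.~Tuncel \cite{et}, in the interpretation of D.~Speyer and L.~Williams \cite{sw}. Order units are a standard tool for Archimedean Positivstellens\"atze, see \cite{handelman,bss}. For the semiring of hermitian squares modulo an ideal, M.~Putinar and C.~Scheiderer \cite{ps} found necessary conditions for the Archimedean property that involve pairs of complex points and their infinitesimal degenerations. A dominance condition on the complex roots of a single polynomial occurs in \cite{handelman92}. Strict inequalities at complex points, combined with a nondegenerate Hessian, are familiar from the study of large powers of polynomials by asymptotic methods \cite{cd,deangelis,tt}.

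The plan is the following. Section~\ref{basic} fixes the notation and lists the results we quote. Section~\ref{units} deals with order units. The general characterization is proved in Section~\ref{general} and translated into conditions on generators in Section~\ref{fg}, where we also treat unbounded sets and the moment problem. In Section~\ref{concave} the criterion is simplified for concave constraints. Section~\ref{sharpening} shows that, under a condition on the leading forms, the $2d$ squares $(R\pm x_j)^2$ suffice in the Positivstellensatz for preorderings. Section~\ref{examples} contains examples. It also shows that the Archimedean property is not a semialgebraic condition on $f$, but is decidable if Schanuel's conjecture is true.

\smallskip
From now on, $\A$ is the \textbf{polynomial algebra} $\RR[x_1,\dots,x_d]$, $d\in\NN$. Background on real algebra can be found in \cite{PD,marshall}.

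\section{Basic Definitions and Facts}\label{basic}

A \emph{semiring} of a commutative unital $\RR$-algebra is a subset that contains $[0,\infty)$ and is closed under sums and products. Given a semiring $\S$, we write $a\preceq b$ for $b-a\in\S$. The identity $2(ce\pm ab)=(c+a)(e\pm b)+(c-a)(e\mp b)$ shows that
\begin{equation}\label{product}
-c\preceq a\preceq c~\text{ and }~-e\preceq b\preceq e\quad\text{imply}\quad -ce\preceq ab\preceq ce .
\end{equation}
Hence the \emph{$\S$-bounded} elements, that is, those $a$ with $-\lambda\preceq a\preceq\lambda$ for some $\lambda>0$, form a subalgebra \cite[Lemma 2.4]{ss}.

\begin{definition}
A semiring $\S$ of $\A$ is \emph{generating} if $\S-\S=\A$. An element $u\in\S$ is an \emph{order unit} if for every $a\in\A$ there is $\lambda>0$ with $a\preceq\lambda u$. The semiring is \emph{Archimedean} if $1$ is an order unit.
\end{definition}

We use the same terms in other algebras. A semiring with an order unit is generating. For a set or tuple $F$ of polynomials, $\S(F)$ is the semiring generated by $F$, and
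\[
\K(F)\coloneqq\{\,t\in\RR^d \mid f(t)\geq0\text{ for all }f\in F\,\}.
\]
The semiring $\S(F)$ is generating if and only if $F$ generates $\A$ as a unital algebra. In that case the coordinates are polynomials in the elements of $F$. So $F$ separates the points of $\CC^d$, the gradients of its elements span $\RR^d$ at each real point, and a subset of $\CC^d$ on which each $f\in F$ is bounded is itself bounded. Every generating semiring of $\A$ contains a finite set of generators of $\A$.

The next notion is a complex thickening of $\K(F)$.

\begin{definition}
For $0<\varepsilon<\pi/2$ let $\Gamma_\varepsilon\coloneqq\{\rho e^{\I\theta}\mid\rho\geq0,\ |\theta|\leq\varepsilon\}$. The \emph{sector set} of $F$ is
\[
\K_\varepsilon(F)\coloneqq\{\,z\in\CC^d\mid f(z)\in\Gamma_\varepsilon\text{ for all }f\in F\,\}.
\]
\end{definition}

Note that $\K_\varepsilon(F)\cap\RR^d=\K(F)$.

\begin{remark}
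Nothing is lost by working in $\A$. A semiring of a finitely generated algebra $\A/\mathcal{I}$ is generating, or Archimedean, if and only if its preimage in $\A$ is.
\end{remark}

We shall quote three results. The first is Krivine's \emph{Archimedean Positivstellensatz}.

\begin{proposition}\label{krivinethm}
Let $\S$ be an Archimedean semiring of a commutative unital $\RR$-algebra $H$, and let $a\in H$. If $\varphi(a)>0$ for all unital algebra homomorphisms $\varphi\colon H\to\RR$ that are nonnegative on $\S$, then $a\in\S$. In particular, such a homomorphism exists if $-1\notin\S$.
\end{proposition}
\begin{proof}
\cite{krivine}, \cite[Theorem 5.4.4]{marshall} or \cite[Theorem 3.3]{ss}.
\end{proof}

The second follows from A.~Robinson's \emph{quantifier elimination for algebraically closed valued fields}.

\begin{proposition}\label{robinson}
Let $E_1,E_2$ be algebraically closed, nontrivially valued fields with a common valued subfield $E_0$. A first order statement about valued fields with parameters in $E_0$ holds in $E_1$ if and only if it holds in $E_2$.
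\end{proposition}
\begin{proof}
\cite[Section 4.4]{PD11}.
\end{proof}

The third is the \emph{holomorphic functional calculus}. Here $\cO(\Omega)$ is the algebra of holomorphic functions on $\Omega$ with the topology of locally uniform convergence.

\begin{proposition}\label{calculus}
Let $y_1,\dots,y_d$ be elements of a commutative unital complex Banach algebra. Let $\Omega\subseteq\CC^d$ be an open set containing $\chi(y)\coloneqq(\chi(y_1),\dots,\chi(y_d))$ for all characters $\chi$. Then there is a continuous unital homomorphism $g\mapsto g(y)$ from $\cO(\Omega)$ to this algebra which maps $z_j$ to $y_j$ and satisfies $\chi(g(y))=g(\chi(y))$ for all $\chi$.
\end{proposition}
\begin{proof}
\cite[Chapter I, Section 4]{bourbaki}.
\end{proof}

\section{Order Units and Sector Sets}\label{units}

We start with a Nullstellensatz for semirings. For ideals of Laurent polynomials it is essentially contained in \cite{et,sw}. Since we need the affine version, we include a proof. Places and model theory are used in a similar way in \cite{schw05}.

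\begin{proposition}\label{nullstellensatz}
Let $F$ be a finite set of generators of $\A$. If $\K_\varepsilon(F)=\emptyset$ for some $\varepsilon$, then $-1\in\S(F)$.
\end{proposition}
\begin{proof}
Suppose $-1\notin\S(F)$. Choose an ideal $\mathfrak p$ that is maximal among the ideals disjoint from the multiplicative set $1+\S(F)$. Then $\mathfrak p$ is prime. We denote residue classes modulo $\mathfrak p$ by a bar, and the image of $\S(F)$ by $\S'$. As $\S'$ is generating, $\S'\cap(-\S')$ is an ideal. It does not meet $1+\S'$, so it is zero by maximality. Hence
\[
\T\coloneqq\{\,p/q\mid p,q\in\S',\ q\neq0\,\}
\]
is a semiring of the fraction field $E$ of $\A/\mathfrak p$, and $-1\notin\T$.

Let $H$ be the algebra of $\T$-bounded elements of $E$. Then $\T\cap H$ is an Archimedean semiring of $H$, and Proposition~\ref{krivinethm} provides a homomorphism $\varphi\colon H\to\RR$ that is nonnegative on $\T\cap H$. By Chevalley's extension theorem, $\varphi$ extends to a homomorphism $\Phi\colon V\to\CC$, where $V\supseteq H$ is a valuation ring of $E$ with maximal ideal $\ker\Phi$. Let $v$ be its valuation, which is trivial on $\RR$. If $e\in\T$ is a unit of $V$, then
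\begin{equation}\label{positiveresidue}
\Phi(e)\in(0,\infty).
\end{equation}
Indeed, $y=1/(1+e)$ and $1-y=ey$ belong to $\T\cap H$, so $\varphi(y)\in[0,1]$. Now \eqref{positiveresidue} follows from $\Phi(e)\varphi(y)=1-\varphi(y)$ and $\Phi(e)\neq0$.

Let $G\subseteq\T$ be the multiplicative group generated by the nonzero $\bar f$, $f\in F$. The group $v(G)$ is finitely generated and torsion free. So there are $g_1,\dots,g_m\in G$, $m\geq0$, whose values form a basis of it. Each nonzero $\bar f$ equals $e_fg^{n_f}$, where $n_f\in\ZZ^m$ and $e_f\in G$ is a unit of $V$. Put $\gamma_f\coloneqq\Phi(e_f)>0$. Then $z=(\bar x_1,\dots,\bar x_d)\in E^d$ solves the system
\begin{equation}\label{system}
f(z)=0\quad(f\in F\cap\mathfrak p),\qquad
v\big(f(z)g^{-n_f}-\gamma_f\big)>0\quad(f\in F\setminus\mathfrak p),
\end{equation}
whose parameters lie in $E_0\coloneqq\RR(g_1,\dots,g_m)$.

A nonzero real polynomial in $g_1,\dots,g_m$ has a unique term of least value. Taking the sign of its coefficient defines an ordering of $E_0$ in which all $g_j$ are positive and $V\cap E_0$ is the convex hull of $\RR$. Let $R$ be a non-Archimedean real closed extension of this ordered field. The elements of $R(\I)$ whose modulus is bounded by an integer form a nontrivial valuation ring, and it meets $E_0$ in $V\cap E_0$. We apply Proposition~\ref{robinson} to $R(\I)$ and to an algebraically closed, nontrivially valued extension of $E$. It follows that \eqref{system} has a solution $z\in R(\I)^d$.

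For this solution each $f(z)$ is either zero or of the form $g^{n_f}(\gamma_f+\delta_f)$ with $\delta_f$ infinitesimal. Thus $|\Im f(z)|\leq\tan(\varepsilon)\Re f(z)$ for all $f\in F$. By Tarski's transfer principle these inequalities have a solution in $\CC^d$, so $\K_\varepsilon(F)\neq\emptyset$.
\end{proof}

\begin{theorem}\label{orderunit}
A generating semiring $\S$ of $\A$ has an order unit if and only if $\K_\varepsilon(F)$ is bounded for some finite set $F\subseteq\S$ and some $\varepsilon$.
\end{theorem}
\begin{proof}
Let $\K_\varepsilon(F)$ be bounded. After enlarging $F$ we may assume that it generates $\A$. Put $s\coloneqq1+\sum_{f\in F}f$ and choose $\lambda>0$ with $\Re s<\lambda$ on $\K_\varepsilon(F)$. Then $\K_\varepsilon(F\cup\{s-\lambda\})$ is empty, so Proposition~\ref{nullstellensatz} gives
\[
-1=\sum\nolimits_{j=0}^n q_j(s-\lambda)^j,\qquad q_j\in\S.
\]
Since $0\preceq s^k\preceq s^{k+1}$ for all $k$, the binomial formula yields $(s-\lambda)^j\succeq s^j-Cs^{j-1}$ for $1\leq j\leq n$, where $C=(1+\lambda)^n$. Therefore $u\coloneqq\sum_{j\geq1}q_js^{j-1}\in\S$ satisfies
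\begin{equation}\label{su}
1+su\preceq Cu .
\end{equation}
In particular $1\preceq Cu$ and $su\preceq Cu$, whence $s^k\preceq Cs^ku\preceq C^{k+1}u$. A product of $k$ elements of $F$ lies between $0$ and $s^k$, and these products span $\A$. So $u$ is an order unit.

Conversely, let $u$ be an order unit. Take a finite set $F_0\subseteq\S$ of generators of $\A$ with sum $s$. There is $\lambda>0$ with $q\coloneqq(\lambda-s)(1+u)\in\S$. On $\K_{\pi/4}(F_0\cup\{u,q\})$ the function $\lambda-s=q/(1+u)$ has nonnegative real part. Hence all $f\in F_0$ are bounded on this sector set, and it is bounded.
\end{proof}

The following test will suffice for most of our examples.

\begin{lemma}\label{leading}
Let $F$ be a finite set of nonzero polynomials. Suppose there is no $\zeta\in\CC^d\setminus\{0\}$ at which all their leading forms take values in $[0,\infty)$. Then $\K_\varepsilon(F)$ is bounded for small $\varepsilon$.
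\end{lemma}
\begin{proof}
Otherwise there are $z_n\in\K_{1/n}(F)$ with $|z_n|\to\infty$ and $z_n/|z_n|\to\zeta$. The leading form of $f\in F$ takes the value $\lim_n f(z_n)/|z_n|^{\deg f}\in[0,\infty)$ at $\zeta$, a contradiction.
\end{proof}

\section{The Characterization of Archimedean Semirings}\label{general}

In this section $\S$ is a generating semiring of $\A$ and $\K\coloneqq\K(\S)$.

\begin{definition}
A polynomial $p\in\A$ \emph{peaks} at $t\in\K$ if $\nabla p(t)=0$, the Hessian $\nabla^2p(t)$ is negative definite, and $p(\xi)<p(t)$ for all $\xi\in\K\setminus\{t\}$.
\end{definition}

The gradient is required to vanish at boundary points of $\K$ as well. Our central result reads as follows.

\begin{theorem}\label{main}
A generating semiring $\S$ of $\A$ is Archimedean if and only if it satisfies the following conditions:
\begin{enumerate}
\item[\textup{(A1)}] $\K_\varepsilon(F)$ is bounded for some finite set $F\subseteq\S$ and some $\varepsilon$.
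\item[\textup{(A2)}] For each $z\in\CC^d\setminus\K$ there is $s\in\S$ such that $|s(z)|>s(t)$ for all $t\in\K$.
\item[\textup{(A3)}] For each $t\in\K$ we have $\{\nabla s(t)\mid s\in\S\}=\RR^d$, and some element of $\S$ peaks at $t$.
\end{enumerate}
\end{theorem}

The proof needs some preparation, during which we assume (A1)--(A3). Then $\K$ is compact, and $\S$ has an order unit $u$ by Theorem~\ref{orderunit}. We rescale $u$ so that $u^2\preceq u$ and fix $\delta_0>0$ with $\delta_0\preceq u$. The $u$-localization
\[
\{\,a\in\A\mid u^ka\in\S\text{ for some }k\in\NN\,\}
\]
of \cite[Section 8]{ss} is a semiring containing $\S$. It is Archimedean, because for every $a$ there is $\lambda>0$ with $ua\preceq\lambda u$. So Proposition~\ref{krivinethm} shows that
\begin{equation}\label{denominator}
a>0\text{ on }\K\quad\Longrightarrow\quad u^ka\in\S\text{ for some }k\in\NN .
\end{equation}
If $\K$ is empty, then $a=-1$ gives $\delta_0^k\preceq u^k\preceq0$. Thus $-1\in\S$, and $\S=\S-\S=\A$ is Archimedean. We therefore assume $\K\neq\emptyset$.

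By \eqref{product} and $u^2\preceq u$, the seminorm
\[
\|a\|\coloneqq\inf\{\,\lambda>0\mid-\lambda u\preceq a\preceq\lambda u\,\}
\]
on $\A$ is submultiplicative. Let $\B$ be the separated completion, a real commutative Banach algebra, and let $\B_\CC$ be its complexification. We denote a polynomial and its image in $\B$ by the same letter.

\begin{lemma}\label{spectrum}
The characters of $\B_\CC$ are precisely the continuous extensions of the evaluations at points of $\K$.
\end{lemma}
\begin{proof}
For $t\in\K$ we have $|a(t)|\leq u(t)\|a\|$, so evaluation at $t$ extends. Conversely, a character is continuous and restricts on $\A$ to the evaluation at some $z\in\CC^d$. Let $s\in\S$ and $\rho>\max_\K s$. By \eqref{denominator}, $u^ks\preceq\rho u^k$ for some $k\in\NN$. Repeated multiplication by $s$ gives
\[
0\preceq\delta_0^ks^n\preceq u^ks^n\preceq\rho^nu^k\preceq\rho^nu,\qquad n\in\NN .
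\]
Hence $\|s^n\|\leq\delta_0^{-k}\rho^n$ and $|s(z)|\leq\rho$. So $|s(z)|\leq\max_\K s$ for all $s\in\S$, and (A2) forces $z\in\K$.
\end{proof}

Thus each $b\in\B$ defines a real function on $\K$ whose range is the spectrum of $b$. If this function is positive, then $b\in\exp(\B)$. To see this, scale $b$ so that its values lie in $(0,1]$. Then $1-b$ has spectral radius less than one, and the series $\log b=-\sum_{n\geq1}(1-b)^n/n$ converges in $\B$.

Let $\C$ be the closure of the image of $\S$ in $\B$, and let $\C^\circ$ be its interior. Clearly $\C$ is a semiring, $\C^\circ+\C\subseteq\C^\circ$, and $g\,\C^\circ\subseteq\C^\circ$ for each invertible $g\in\C$. Moreover $u\in\C^\circ$, since $u+a\in\S$ for all $a\in\A$ with $\|a\|<1$. Our goal is to prove that $1\in\C^\circ$. To this end we pass to logarithms and set
\[
\cL\coloneqq\{\,b\in\B\mid\exp(Nb)\in\C^\circ\text{ for some }N\in\NN\,\}.
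\]

\begin{lemma}\label{logcone}
The set $\cL$ is open and convex. For each compact set $M\subseteq\cL$ there is $\tau_0>0$ such that $\exp(\tau b)\in\C^\circ$ for all $b\in M$ and all real $\tau\geq\tau_0$.
\end{lemma}
\begin{proof}
The set $U\coloneqq\{b\in\B\mid\exp(b)\in\C^\circ\}$ is open. Since exponentials are invertible, $U+U\subseteq U$. Let $b\in\cL$ and $Nb\in U$. For $\tau\geq N$ put $k=\lfloor\tau/N\rfloor$. As $\tau\to\infty$ and $b'\to b$, the element $\tau b'/k$ tends to $Nb$. So it eventually lies in $U$, and then so does its $k$-fold sum $\tau b'$. Hence there are a neighbourhood $U_b$ of $b$ and a number $\tau_b$ with $\tau U_b\subseteq U$ for all $\tau\geq\tau_b$. This proves that $\cL$ is open, and the last assertion follows by a finite covering.

If $b,b'\in\cL$ and $0<\theta<1$, then $n\theta b$ and $n(1-\theta)b'$ lie in $U$ for large $n\in\NN$. Their sum lies in $U$ too, so $\theta b+(1-\theta)b'\in\cL$.
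\end{proof}

Convexity allows us to assemble the peak functions of (A3) into one polynomial family.

\begin{lemma}\label{family}
There are a compact neighbourhood $W\subseteq\RR^d$ of $\K$ and a symmetric $d\times d$ matrix $Q(x,t)$ of real polynomials in $2d$ variables such that $b(x,t)\coloneqq-(x-t)^TQ(x,t)(x-t)$ has the following properties for all $t\in W$:
\begin{equation}\label{familyprop}
b(\,\cdot\,,t)\in\cL,\qquad Q(t,t)\text{ is positive definite},\qquad b(\xi,t)<0~\text{ for }~\xi\in W\setminus\{t\}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $t\in\K$. We first find a polynomial in $\cL$ that vanishes at $t$ and peaks there. By (A3) there are $s,s'\in\S$ such that $s$ peaks at $t$ and $u'\coloneqq u+s'$ has gradient zero at $t$. As $\K$ is compact, there are $c,C>0$ with
\[
s(\xi)-s(t)\leq-c|\xi-t|^2,\qquad u'(\xi)-u'(t)\leq C|\xi-t|^2\qquad(\xi\in\K).
\]
So $\sigma\coloneqq s+\delta u'$ peaks at $t$ for small $\delta>0$. It lies in $\C^\circ$ and is positive on $\K$. We rescale it so that $\sigma(t)=1$. Then $y\coloneqq1-\sigma$ takes values in $[0,1)$ on $\K$, and the polynomials $-\sum_{n=1}^Ny^n/n$ converge in $\B$ to $\log\sigma\in\cL$. For large $N$ they belong to the open set $\cL$. They are at most $-y$ on $\K$ and agree with $-y$ up to second order at $t$. Hence they vanish and peak at $t$.

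Now we let $t$ vary. Let $\A_m$ be the space of polynomials of degree at most $m$, and write $R_tq\coloneqq q-q(t)-\nabla q(t)\cdot(x-t)$. Consider
\[
O_m\coloneqq\{\,(t,q)\in\K\times\A_m\mid R_tq\in\cL\text{ and }R_tq\text{ peaks at }t\,\}.
\]
By Lemma~\ref{logcone}, the fibres of $O_m$ over $\K$ are convex. We claim that $O_m$ is open in $\K\times\A_m$. Let $(t_0,q_0)\in O_m$, and choose a closed ball $D$ centred at $t_0$ on which $\nabla^2q_0$ is negative definite. Let $(t,q)$ be close to $(t_0,q_0)$. Then $t\in D$ and $\nabla^2q$ is negative definite on $D$, so $R_tq<0$ on $D\setminus\{t\}$. By continuity, $R_tq<0$ on the compact set $\K\setminus D^\circ$, and $R_tq\in\cL$. This proves the claim.

By the first paragraph, the projections of the sets $O_m$ form an increasing open cover of $\K$. So one $O_m$ projects onto $\K$. It has locally constant sections near each point, and a partition of unity combines them into a continuous map $\K\to\A_m$ with graph in $O_m$. This graph is compact. By the Weierstrass theorem there is therefore a polynomial map $\RR^d\ni t\mapsto q_t\in\A_m$ with $(t,q_t)\in O_m$ for all $t\in\K$.

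Put $b(x,t)\coloneqq(R_tq_t)(x)$. Taylor's formula gives the required form, with
\[
Q(x,t)=-\int_0^1(1-\theta)\,\nabla^2q_t\big(t+\theta(x-t)\big)\,\D\theta .
\]
The open set of pairs $(\xi,t)$ for which $Q(\xi,t)$ is positive definite or $b(\xi,t)<0$ contains $\K\times\K$. Hence it contains $W\times W$ for every sufficiently small compact neighbourhood $W$ of $\K$. This gives the last two properties in \eqref{familyprop}. The first holds for small $W$ because $\cL$ is open.
\end{proof}

Uniform convergence on $\K$ is not enough to control the norm of $\B$. For this reason we need Laplace's method on a complex neighbourhood of $\K$.

\begin{lemma}\label{laplace}
Let $b$ and $W$ be as in Lemma~\ref{family}. There are an open set $\Omega\subseteq\CC^d$ containing $\K$ and a function $h\in\cO(\Omega)$, positive on $\K$, such that for every $p\in\A$
\begin{equation}\label{laplacelimit}
\lim_{\tau\to\infty}\tau^{d/2}\int_Wp(t)\,e^{\tau b(z,t)}\,\D t=p(z)h(z)\qquad\text{uniformly for }z\in\Omega .
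\end{equation}
\end{lemma}
\begin{proof}
Fix $\xi\in\K$. Choose $c>0$ and an open ball $U\subseteq\CC^d$ around $\xi$ such that $\Re\big(v^TQ(z,w)v\big)\geq c|v|^2$ for all $z,w\in U$ and $v\in\RR^d$. Let $D\subseteq W\cap U$ be a closed cube in $\RR^d$ centred at $\xi$. There is $\delta>0$ with $b(\xi,\,\cdot\,)\leq-2\delta$ on the compact set $W\setminus D^\circ$. Now take a small ball $\Omega_\xi\subseteq U$ around $\xi$ such that for all $z=a+\I y\in\Omega_\xi$, with $a,y\in\RR^d$, the point $a$ lies in the concentric cube of half the size, $D+\I y\subseteq U$, and
\begin{equation}\label{tail}
\Re b(z,t+\I\theta y)\leq-\delta\qquad\text{for }t\in W\setminus D^\circ,\ \theta\in[0,1].
\end{equation}

The holomorphic $d$-form $\omega=p(w)e^{\tau b(z,w)}\,\D w_1\wedge\dots\wedge\D w_d$ is closed. We apply Stokes' theorem to the chain $D\times[0,1]\ni(t,\theta)\mapsto t+\I\theta y$. By \eqref{tail}, the lateral faces and the set $W\setminus D$ contribute $O(e^{-\delta\tau})$, uniformly in $z\in\Omega_\xi$. Hence the integral in \eqref{laplacelimit} equals $\int_{D+\I y}\omega+O(e^{-\delta\tau})$. On $D+\I y$ we substitute $w=z+v/\sqrt\tau$, where $v$ is real, and obtain
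\[
\tau^{d/2}\int_{D+\I y}\omega=\int_{\sqrt\tau(D-a)}p\Big(z+\frac v{\sqrt\tau}\Big)\exp\Big(-v^TQ\Big(z,z+\frac v{\sqrt\tau}\Big)v\Big)\,\D v .
\]
The integrand is bounded by a constant multiple of $e^{-c|v|^2}$. It converges uniformly for $z\in\Omega_\xi$ and $v$ in bounded sets, and the domains exhaust $\RR^d$ uniformly in $z$. So \eqref{laplacelimit} holds on $\Omega_\xi$ with
\[
h(z)\coloneqq\int_{\RR^d}\exp\big(-v^TQ(z,z)v\big)\,\D v .
\]
This function is holomorphic, positive at real points, and independent of $\xi$. Let $\Omega$ be the union of finitely many balls $\Omega_\xi$ that cover $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\S$ is Archimedean, and let $\lambda$ denote sufficiently large positive numbers. The set $F=\{\lambda\pm x_j\mid j=1,\dots,d\}\subseteq\S$ has bounded sector sets, so (A1) holds. Condition (A3) is shown by the elements $\lambda+v\cdot x$, $v\in\RR^d$, and $\lambda-\sum_j(x_j-t_j)^2$ of $\S$. For (A2), let $z=a+\I y\notin\K$. If $y\neq0$, take $s=\lambda-\sum_j(x_j-a_j)^2$. If $y=0$, take $s=\lambda-f$, where $f\in\S$ and $f(z)<0$. In both cases $s\in\S$, $s\leq\lambda$ on $\K$, and $s(z)>\lambda$.

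Conversely, assume (A1)--(A3). The case $\K=\emptyset$ was settled above, so we may use the preceding constructions. The set $\{b(\,\cdot\,,t)\mid t\in W\}$ is a compact subset of $\cL$. By Lemma~\ref{logcone}, for large $\tau$ we have $\exp(\tau b(\,\cdot\,,t))\in\C$ for all $t\in W$. Let $a\in\A$. Since $\C$ is a closed convex cone,
\[
\tau^{d/2}\int_Wa(t)^2\exp\big(\tau b(\,\cdot\,,t)\big)\,\D t\in\C .
\]
By Lemma~\ref{spectrum}, Proposition~\ref{calculus} applies to the set $\Omega$ of Lemma~\ref{laplace} and to $x=(x_1,\dots,x_d)$ in $\B_\CC$. The functional calculus is continuous, so it maps the function under the limit in \eqref{laplacelimit}, with $p=a^2$, to the element just displayed. Letting $\tau\to\infty$, we get $a^2h(x)\in\C$. In particular $h(x)\in\B$, and by density
\[
g^2h(x)\in\C\qquad\text{for all }g\in\B .
\]
As $h$ is positive on $\K$, we have $h(x)=\exp(b_0)$ with $b_0\in\B$. The choice $g=\exp((b'-b_0)/2)$ shows that $\exp(b')\in\C$ for every $b'\in\B$. Since $\exp(\B)$ is a neighbourhood of $1$, it follows that $1\in\C^\circ$.

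It remains to return from $\B$ to $\A$. There is $\delta>0$ with $1-2\delta u\in\C$, and hence there is $s\in\S$ with $\|1-2\delta u-s\|<\delta$. By the definition of the seminorm, $-\delta u\preceq1-2\delta u-s$ in $\A$. Thus $\delta u\preceq1$, and $1$ is an order unit.
\end{proof}

\begin{remark}
Theorem~\ref{main} explains why compactness suffices for a finitely generated preordering. The squares of the test polynomials in the first paragraph of the proof verify (A2) and (A3). The Krivine--Stengle Positivstellensatz, applied to $C-s$ for large $C$, yields \eqref{su} and hence (A1). So the theorem of \cite{sch91} is a special case.
\end{remark}

\section{Finitely Generated Semirings}\label{fg}

Let $f=(f_1,\dots,f_r)\in\A^r$ and $\K\coloneqq\K(f)$. For $t\in\K$ let $Z=Z(t)\coloneqq\{i\mid f_i(t)=0\}$ be the set of active constraints. Given $\alpha\in(0,\infty)^r$, we define
\begin{equation}\label{lagrangian}
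m\coloneqq\prod_{i\notin Z}f_i^{\alpha_i},\qquad
\Lambda\coloneqq\sum_{i\notin Z}\alpha_i\log f_i+\sum_{i\in Z}\alpha_if_i .
\end{equation}
The function $m$ is continuous on $\K$, and $\Lambda$ is smooth near $t$. The latter is a Lagrange function for the problem of maximizing $\log m$ over $\K$.

\begin{theorem}\label{mainfg}
For $f\in\A^r$ the following statements are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\K$ is compact, and every polynomial that is strictly positive on $\K$ is a nonnegative combination of monomials $f^\beta$, $\beta\in\NN_0^r$.
\item[\textup{(ii)}] $\S(f)$ is Archimedean.
\item[\textup{(iii)}] The polynomials $f_1,\dots,f_r$ generate $\A$ and satisfy the following conditions:
\begin{enumerate}
\item[\textup{(B1)}] $\K_\varepsilon(f)$ is bounded for some $\varepsilon$.
\item[\textup{(B2)}] For each $z\in\CC^d\setminus\K$ there is $\beta\in\NN_0^r$ with $|f^\beta(z)|>f^\beta(t)$ for all $t\in\K$.
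\item[\textup{(B3)}] For each $t\in\K$ there is $\alpha\in(0,\infty)^r$ such that $t$ is the unique maximizer of $m$ on $\K$, $\nabla\Lambda(t)=0$, and $v^T\nabla^2\Lambda(t)v<0$ for all $v\in\RR^d\setminus\{0\}$ orthogonal to the gradients $\nabla f_i(t)$, $i\in Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The passage from sums to monomials in (B2) is made by the usual trick of taking high powers.

\begin{lemma}\label{powertrick}
Let $\K$ be compact and non-empty, and let $z\in\CC^d$. Suppose $|f^\beta(z)|\leq\max_\K f^\beta$ for all $\beta\in\NN_0^r$. Then $P(|f_1(z)|,\dots,|f_r(z)|)\leq\max_\K P(f)$ for each polynomial $P$ with nonnegative coefficients.
\end{lemma}
\begin{proof}
The polynomial $P^n$ has $O(n^r)$ terms. By assumption, the value of each term at $(|f_1(z)|,\dots,|f_r(z)|)$ is at most $\max_\K P(f)^n$. Take $n$-th roots and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainfg}]
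The implication (i)$\Rightarrow$(ii) is obvious, and (ii)$\Rightarrow$(i) is Proposition~\ref{krivinethm}. For the rest we use the following notation at a point $t\in\K$. We put $a_i\coloneqq f_i(t)$ and $w_i\coloneqq\nabla f_i(t)\cdot v$ for $v\in\RR^d$, and we relate $\alpha,c\in(0,\infty)^r$ by
\begin{equation}\label{alphac}
\alpha_i=c_ia_i\quad(i\notin Z),\qquad\alpha_i=c_i\quad(i\in Z).
\end{equation}
Then
\begin{equation}\label{derivatives}
\nabla\Lambda(t)=\sum_{i=1}^rc_i\nabla f_i(t),\qquad
v^T\nabla^2\Lambda(t)v=\sum_{i=1}^rc_i\,v^T\nabla^2f_i(t)v-\sum_{i\notin Z}\frac{c_iw_i^2}{a_i}.
\end{equation}

(ii)$\Rightarrow$(iii): An Archimedean semiring is generating, so the $f_i$ generate $\A$. Since $\lambda-\sum_if_i\in\S(f)$ for some $\lambda>0$, there is a polynomial $P=\sum_\beta p_\beta y^\beta$ with
\begin{equation}\label{partition}
P(f)=1,\qquad p_\beta\geq0\text{ for all }\beta,\qquad p_{e_i}>0\text{ for }i=1,\dots,r,
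\end{equation}
where $e_i$ is the $i$-th unit vector. If $\varepsilon\deg P<\pi/2$, all terms of $P(f)$ have nonnegative real part on $\K_\varepsilon(f)$. Then $\Re f_i\leq1/p_{e_i}$ on this set, which gives (B1). If (B2) failed at $z$, Lemma~\ref{powertrick} would give $|s(z)|\leq\max_\K s$ for all $s\in\S(f)$, contrary to (A2).

To prove (B3), fix $t\in\K$, put $c_i\coloneqq\partial_iP(a)\geq p_{e_i}>0$, and define $\alpha$ by \eqref{alphac}. Let $J$ be the set of $\beta$ for which $\pi_\beta\coloneqq p_\beta a^\beta$ is positive. Then $\sum_{\beta\in J}\pi_\beta=1$. For $i\notin Z$ we have $e_i\in J$ and $\sum_{\beta\in J}\pi_\beta\beta_i=\alpha_i$, while $\beta_i=0$ for $i\in Z$ and $\beta\in J$. For $\xi\in\K$, the inequality between the geometric and arithmetic means gives
\[
\frac{m(\xi)}{m(t)}=\prod_{\beta\in J}\Big(\frac{f^\beta(\xi)}{a^\beta}\Big)^{\pi_\beta}
\leq\sum_{\beta\in J}p_\beta f^\beta(\xi)\leq P(f(\xi))=1 .
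\]
If equality holds throughout, then $f^\beta(\xi)=a^\beta$ for $\beta\in J$ and $p_\beta f^\beta(\xi)=0$ for $\beta\notin J$. Taking $\beta=e_i$ we find $f(\xi)=f(t)$, so $\xi=t$.

Differentiating \eqref{partition} once gives $\nabla\Lambda(t)=0$. Let $v\neq0$ with $w_i=0$ for $i\in Z$. Put $\omega_i\coloneqq w_i/a_i$ for $i\notin Z$ and $\omega_i\coloneqq0$ for $i\in Z$. Then $\omega\neq0$, as the gradients span $\RR^d$. Differentiating \eqref{partition} twice in the direction $v$ gives
\[
0=\sum_ic_i\,v^T\nabla^2f_i(t)v+\sum_{\beta\in J}\pi_\beta\Big((\beta\cdot\omega)^2-\sum_i\beta_i\omega_i^2\Big)
=v^T\nabla^2\Lambda(t)v+\sum_{\beta\in J}\pi_\beta(\beta\cdot\omega)^2 .
\]
The last sum is at least $\sum_{i\notin Z}\pi_{e_i}\omega_i^2>0$. This proves (B3).

(iii)$\Rightarrow$(ii): Conditions (A1) and (A2) hold for $\S(f)$, so by Theorem~\ref{main} it suffices to check (A3). Fix $t\in\K$, take $\alpha$ from (B3), and define $c$ by \eqref{alphac}. The gradients $\nabla f_i(t)$ span $\RR^d$ and satisfy a linear relation with positive coefficients. Hence every vector is a nonnegative combination of them.

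To construct a peak function, choose for each $i$ a sequence of positive numbers $\eta_{in}$ decreasing to $0$ such that all $c_i(a_i+\eta_{in})$ are rational. Near $\K$ define
\[
g_n\coloneqq\sum_{i=1}^rc_i(a_i+\eta_{in})\log\frac{f_i+\eta_{in}}{a_i+\eta_{in}} .
\]
Then $g_n(t)=0$ and $\nabla g_n(t)=0$. We shall use twice that a decreasing sequence of continuous functions on a compact set, with pointwise limits in $[-\infty,0)$, is eventually negative everywhere. First,
\[
v^T\nabla^2g_n(t)v=\sum_ic_i\,v^T\nabla^2f_i(t)v-\sum_i\frac{c_iw_i^2}{a_i+\eta_{in}}
\]
decreases to $v^T\nabla^2\Lambda(t)v$ if $w_i=0$ for all $i\in Z$, and to $-\infty$ otherwise. Considering unit vectors $v$, we find $n_0$ such that $\nabla^2g_n(t)$ is negative definite for $n\geq n_0$. So $g_{n_0}<0$ on $U\setminus\{t\}$ for some open neighbourhood $U$ of $t$.

Secondly, let $a,y\geq0$ and $\rho=(y+\eta)/(a+\eta)$. The derivative of $(a+\eta)\log\rho$ with respect to $\eta>0$ is $\log\rho+\rho^{-1}-1\geq0$. Also $\eta\log(1+y/\eta)\to0$ as $\eta\to0$. Therefore $g_n$ decreases on $\K$ to $\log(m/m(t))$, which is negative off $t$. For large $n$ we get $g_n<0$ on the compact set $\K\setminus U$, and $g_n\leq g_{n_0}<0$ on $(\K\cap U)\setminus\{t\}$.

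Fix such an $n$, and choose $N\in\NN$ such that all $Nc_i(a_i+\eta_{in})$ are integers. Then $\exp(Ng_n)$ is a positive multiple of a product of the polynomials $f_i+\eta_{in}$. It belongs to $\S(f)$ and peaks at $t$.
\end{proof}

Compactness in (i) is hardly a restriction, as the next result shows.

\begin{proposition}\label{unbounded}
If the interior of $\K(f)$ is unbounded, then some polynomial that is strictly positive on $\RR^d$ does not belong to $\S(f)$.
\end{proposition}
\begin{proof}
We may assume that all $f_i$ are nonzero. Then $U\coloneqq\{f_1>0,\dots,f_r>0\}$ is dense in the interior of $\K(f)$, hence unbounded.

Let $d=1$. Since $U$ contains a half-line, leading terms cannot cancel in sums of monomials $f^\beta$. So the elements of $\S(f)$ of degree at most two form a finitely generated, hence closed, convex cone. For $t\in U$ this cone does not contain $(x-t)^2$, because nonzero elements of $\S(f)$ are positive at $t$. Thus it does not contain $(x-t)^2+\delta$ for small $\delta>0$.

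Let $d\geq2$. By semialgebraic choice there is a semialgebraic map $\gamma\colon(0,\infty)\to U$ with $|\gamma(\tau)|>\tau$. Its image has dimension at most one, so some $g\in\A\setminus\{0\}$ vanishes on it. Choosing points close to $\gamma(\tau)$, we obtain a second semialgebraic map $\tilde\gamma\colon(0,\infty)\to U$ with
\[
|\tilde\gamma(\tau)|>\tau,\qquad g(\tilde\gamma(\tau))\neq0,\qquad f_i(\tilde\gamma(\tau))\leq2f_i(\gamma(\tau))\quad(i=1,\dots,r).
\]
Each $s\in\S(f)$ then satisfies $s\circ\tilde\gamma\leq C_s\,s\circ\gamma$ for some constant $C_s$. There is $N\in\NN$ with $g(\tilde\gamma(\tau))^2\geq\tau^{-N}$ for large $\tau$. The polynomial $1+|x|^{2N}g^2$ equals $1$ along $\gamma$ and is unbounded along $\tilde\gamma$, so it is not in $\S(f)$.
\end{proof}

Together with Theorem~\ref{mainfg} this gives the following.

\begin{corollary}
Suppose that $\K(f)$ is compact or is the closure of its interior. Then $\S(f)$ contains all polynomials that are strictly positive on $\K(f)$ if and only if $f$ satisfies Theorem~\ref{mainfg}\textup{(iii)}.
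\end{corollary}

Next we determine when a solvability criterion of Hausdorff type holds for the moment problem.

\begin{corollary}
Suppose that $f_1,\dots,f_r$ generate $\A$ and satisfy \textup{(B1)}. Then \textup{(B2)} and \textup{(B3)} hold if and only if every linear functional $L$ on $\A$ with $L(f^\beta)\geq0$ for all $\beta\in\NN_0^r$ is integration against a positive Radon measure on $\K(f)$.
\end{corollary}
\begin{proof}
If (B2) and (B3) hold, then such an $L$ is nonnegative on all polynomials that are strictly positive on the compact set $\K(f)$. The theorems of Weierstrass and Riesz provide the measure. Otherwise $1$ is not an algebraic interior point of the cone $\S(f)$, although this cone has one by Theorem~\ref{orderunit}. Separation yields a functional $L\neq0$ that is nonnegative on $\S(f)$ and has $L(1)=0$. It cannot come from a positive measure.
\end{proof}

\section{Semirings Generated by Concave Polynomials}\label{concave}

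For concave constraints the exponents disappear from the criterion.

\begin{theorem}\label{concavethm}
Suppose that $f_1,\dots,f_r$ generate $\A$ and are concave on an open convex set containing $\K=\K(f)$. Then $\S(f)$ is Archimedean if and only if \textup{(B1)} and the following two conditions hold:
\begin{enumerate}
\item[\textup{(C2)}] If $z\in\CC^d$, $t\in\K$ and $|f_i(z)|\leq f_i(t)$ for all $i$, then $z=t$.
\item[\textup{(C3)}] For each $t\in\K$ there are $c_1,\dots,c_r>0$ with $\sum_ic_i\nabla f_i(t)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\S(f)$ be Archimedean. Then (B1) and (C3) follow from Theorem~\ref{mainfg} and \eqref{derivatives}. For $z,t$ as in (C2) and $P$ as in \eqref{partition},
\[
1=\sum\nolimits_\beta p_\beta\Re f^\beta(z)\leq\sum\nolimits_\beta p_\beta f^\beta(t)=1 .
\]
So equality holds term by term. Hence $\Re f_i(z)=f_i(t)\geq|f_i(z)|$ for all $i$, which gives $f(z)=f(t)$ and $z=t$.

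Conversely, assume the three conditions. We verify (B2) and (B3), which are vacuous if $\K$ is empty. Since $\K$ is compact and the $f_i$ are concave, the set $D\coloneqq f(\K)-[0,\infty)^r$ is closed and convex. For $z\notin\K$, the point $(|f_1(z)|,\dots,|f_r(z)|)$ is not in $D$ by (C2). Hence some linear form $P$ is larger at this point than its supremum on $D$. Its coefficients are necessarily nonnegative, and Lemma~\ref{powertrick} gives (B2).

Let $t\in\K$, take $c$ from (C3), and define $\alpha$ by \eqref{alphac}. For $\xi\in\K$,
\[
\log\frac{m(\xi)}{m(t)}=\sum_{i\notin Z}c_ia_i\log\frac{f_i(\xi)}{a_i}
\leq\sum_{i=1}^rc_i\big(f_i(\xi)-a_i\big)\leq\sum_{i=1}^rc_i\nabla f_i(t)\cdot(\xi-t)=0 .
\]
The first inequality is strict unless $f(\xi)=f(t)$, that is, $\xi=t$. The conditions on $\Lambda$ follow from \eqref{derivatives}, because the Hessians $\nabla^2f_i(t)$ are negative semidefinite and the gradients span $\RR^d$.
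\end{proof}

If the $f_i$ are linear and $\K$ is non-empty and compact, then some combination $\sum_ic_if_i$ with all $c_i>0$ is constant. The three conditions follow at once, and we recover Handelman's theorem.

\section{A Positivstellensatz with Prescribed Squares}\label{sharpening}

By \cite[Theorem 4.2]{ss}, for compact $\K(f)$ one can adjoin finitely many squares to $f$ so that the generated semiring becomes Archimedean. Those squares are read off from representations in the preordering, which have to be found first. Theorem~\ref{mainfg} allows us to name the squares in advance.

\begin{theorem}\label{squares}
Let $f_1,\dots,f_r\in\A\setminus\{0\}$. Suppose that at each point of $\RR^d\setminus\{0\}$ the leading form of some $f_i$ is negative. Choose $R>0$ with $\K(f)\subseteq(-R,R)^d$. Then every polynomial that is strictly positive on $\K(f)$ is a nonnegative combination of the polynomials
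\[
f_1^{\beta_1}\cdots f_r^{\beta_r}\prod_{j=1}^d(R+x_j)^{2k_j}(R-x_j)^{2\ell_j},\qquad\beta_i,k_j,\ell_j\in\NN_0 .
\]
\end{theorem}
\begin{proof}
Let $f'$ consist of $f$ and the $2d$ polynomials $R\pm x_j$, and let $f''$ consist of $f$ and the squares $(R\pm x_j)^2$. Then $\K(f')=\K(f'')=\K(f)$. The semiring $\S(f')$ is Archimedean by \eqref{product}, so $f'$ satisfies (B2) and (B3).

Both conditions pass to $f''$. For (B2) we square the monomial. For (B3) we note that the constraints $R\pm x_j$ are never active, and we halve their exponents. This leaves $m$ and $\Lambda$ unchanged.

The tuple $f''$ generates $\A$, since $(R+x_j)^2-(R-x_j)^2=4Rx_j$. If all its leading forms take values in $[0,\infty)$ at $\zeta\in\CC^d$, then $\zeta_j^2\geq0$ for all $j$. So $\zeta$ is real, and $\zeta=0$ by assumption. Thus Lemma~\ref{leading} gives (B1), and Theorem~\ref{mainfg} applies to $f''$.
\end{proof}

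\begin{example}
The assumption on the leading forms cannot be weakened to compactness. For $f_1=1-x_1^2-(x_2-x_1^2)^2$ the set $\K(f_1)\subseteq\RR^2$ is compact. At the points $z=(\tau,\tau^2+\I\tau)$, $\tau>0$, we have $f_1(z)=1$ and $(R\pm z_1)^2\geq0$, and the arguments of $(R\pm z_2)^2$ tend to zero as $\tau\to\infty$. Hence (B1) fails for every $R$, and so does the conclusion of Theorem~\ref{squares}.
\end{example}

\section{Examples and the Decision Problem}\label{examples}

The first three examples show that (B1), (B2) and (B3) are independent. In each of them $d=1$, the two given polynomials generate $\RR[x]$, and $\K$ is a compact interval.

\begin{example}\label{exB1}(\emph{Only \textup{(B1)} fails})\\
Let $f_\pm=(1\pm x)(4\mp x)=4\pm3x-x^2$, so that $\K=[-1,1]$. These polynomials are concave, and (C3) holds because $f_+'>0>f_-'$ on $\K$.

To check (C2), suppose $|f_\pm(z)|\leq f_\pm(t)$ with $t\in\K$, and let $\xi=\Re z$. As $f_\pm$ have real roots, $|f_\pm(\xi)|\leq|f_\pm(z)|$, with equality only for real $z$. On $\K$ we have $f_\pm\leq6$ and $f_++f_-\leq8$. But $f_+(\xi)>6$ for $1<\xi<2$, and $|f_+(\xi)|+|f_-(\xi)|\geq6\xi>8$ for $\xi\geq2$. By symmetry it follows that $\xi\in\K$. Monotonicity now forces $\xi=t$, and then $z=t$. The proof of Theorem~\ref{concavethm} derives (B2) and (B3) from (C2), (C3) and the compactness of $\K$.

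However, $f_\pm(\I\tau)=\tau^2+4\pm3\I\tau$, so every sector set is unbounded.
\end{example}

\begin{example}(\emph{Only \textup{(B2)} fails})\\
Let $f_1=x$ and $f_2=(1-x)(1+x^2)$, so that $\K=[0,1]$. Lemma~\ref{leading} gives (B1). The function
\[
\psi(x)\coloneqq-\frac{xf_2'(x)}{f_2(x)}=\frac{4x^4}{1-x^4}+\frac x{1+x}
\]
has positive derivative on $[0,1)$. For $0<t<1$ the choice $\alpha=(\psi(t),1)$ gives $\Lambda'(x)=(\psi(t)-\psi(x))/x$, so (B3) holds at $t$. It also holds at both endpoints, since $f_1'>0>f_2'$ on $\K$. But $|f^\beta(\I)|=f^\beta(1)$ for all $\beta$, so (B2) fails at $z=\I$.

This is a borderline case. For $f_2=(1-x)(\kappa+x^2)$ with $\kappa>1$ the semiring is Archimedean, because $\kappa^2-\kappa(\kappa-1)x=(\kappa+x)f_2+(\kappa-1)x^3+x^4$.
\end{example}

\begin{example}(\emph{Only \textup{(B3)} fails})\\
Let $f_1=x$ and $f_2=(1-x)^3$. Again Lemma~\ref{leading} gives (B1). Condition (B2) holds for the Archimedean semiring $\S(x,1-x)$, and it passes to $f$ by cubing the monomials. At $t=1$ we have $\Lambda'(1)=\alpha_1>0$ for every $\alpha$.
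\end{example}

For preorderings, the Archimedean property is a semialgebraic condition on the coefficients of the generators, since it amounts to compactness. The next example shows that this is false for semirings. In particular, the exponents in Theorem~\ref{mainfg} cannot be eliminated in general.

\begin{example}\label{transcendental}
Let $\kappa,\lambda\geq2$ and $\mu,\nu>1$. Let $f_1,f_2\in\RR[x]$ have degree at most two and take the values $(\kappa,1,\mu^{-1})$ and $(\nu^{-1},1,\lambda)$, respectively, at the points $(-1,0,1)$. Put $f_3=x^3-x$ and $f_4=-f_3$. The polynomials $1,f_1,f_2$ are linearly independent, so $x$ lies in their span. Every sector set equals $\K=\{-1,0,1\}$, and the monomial $f_3$ verifies (B2).

Since $f_3'\neq0$ on $\K$, the equation $\Lambda'(t)=0$ can always be solved by adjusting $\alpha_3-\alpha_4$, and the second order condition is vacuous. So (B3) only asks that each point be the unique maximizer on $\K$ of some $f_1^{\alpha_1}f_2^{\alpha_2}$ with $\alpha_1,\alpha_2>0$. For $t=\pm1$ one takes one exponent much larger than the other. For $t=0$ we need $\alpha_1\log\kappa<\alpha_2\log\nu$ and $\alpha_2\log\lambda<\alpha_1\log\mu$. Consequently,
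\begin{equation}\label{logs}
\S(f)\text{ is Archimedean}\quad\Longleftrightarrow\quad\log\kappa\,\log\lambda<\log\mu\,\log\nu .
\end{equation}
For $\kappa=\lambda=2$ the boundary of this region is the curve $\nu=2^{1/\log_2\mu}$, which is not semialgebraic.
\end{example}

We close with a conditional counterpart of Wagner's decidability theorem \cite{wagner}.

\begin{theorem}
If Schanuel's conjecture is true, there is an algorithm that decides for given $f_1,\dots,f_r\in\QQ[x_1,\dots,x_d]$ whether $\S(f)$ is Archimedean. For concave polynomials such an algorithm exists unconditionally.
\end{theorem}
\begin{proof}
Whether the $f_i$ generate $\A$ can be decided with Gr\"obner bases. Conditions (B1) and (B3) are first order sentences about the real exponential field. In the presence of (B1), the same is true of (B2), since there we may allow real exponents $\beta\in[0,\infty)^r$ on the moduli $|f_i|$, with $0^0=1$. Indeed, as $\K$ is compact, the strict inequality persists for nearby rational exponents with the same support, and then for an integer multiple of them. By A.~Macintyre and A.~Wilkie \cite{mw}, Schanuel's conjecture implies that the theory of the real exponential field is decidable. This proves the first assertion. The conditions in Theorem~\ref{concavethm} are sentences about the ordered field $\RR$, so the second follows from Tarski's theorem.
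\end{proof}

Removing the hypothesis from the first assertion would have a number-theoretic consequence. By \eqref{logs}, a general algorithm would decide whether $\log\kappa\,\log\lambda=\log\mu\,\log\nu$ for given rational numbers $\kappa,\lambda,\mu,\nu\geq2$. Such identities are the subject of the four exponentials conjecture.

\begin{thebibliography}{HVZ26}

\bibitem[BW01]{bw} Berr, R. and T. W\"ormann: Positive polynomials on compact sets, Manuscripta Math. {\bf 104}(2001), 135--143.

\bibitem[B67]{bourbaki} Bourbaki, N.: {\it Th\'eories spectrales}, Chapitres 1 et 2, Hermann, Paris, 1967.

\bibitem[BSS12]{bss} Burgdorf, S., C. Scheiderer and M. Schweighofer: Pure states, nonnegative polynomials and sums of squares, Comment. Math. Helv. {\bf 87}(2012), 113--140.

\bibitem[CD99]{cd} Catlin, D.W. and J.P. D'Angelo: An isometric imbedding theorem for holomorphic bundles, Math. Res. Lett. {\bf 6}(1999), 43--60.

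\bibitem[DA03]{deangelis} De Angelis, V.: Asymptotic expansions and positivity of coefficients for large powers of analytic functions, Int. J. Math. Math. Sci. (2003), 1003--1025.

\bibitem[ET01]{et} Einsiedler, M. and S. Tuncel: When does a polynomial ideal contain a positive polynomial?, J. Pure Appl. Algebra {\bf 164}(2001), 149--152.

\bibitem[H88]{handelman} Handelman, D.: Representing polynomials by positive linear functions on compact convex polyhedra, Pacific J. Math. {\bf 132}(1988), 35--62.

\bibitem[H92]{handelman92} Handelman, D.: Spectral radii of primitive integral companion matrices and log concave polynomials, In: {\it Symbolic Dynamics and its Applications}, Contemp. Math. {\bf 135}, Amer. Math. Soc., 1992, 231--237.

\bibitem[HVZ26]{hvz} Heijmans-Kuryatnikova, O., J.C. Vera and L.F. Zuluaga: Degree bounds for Positivstellens\"atze of general semialgebraic sets, arXiv:2605.15821.

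\bibitem[JP01]{jp} Jacobi, T. and A. Prestel: Distinguished representations of strictly positive polynomials, J. reine angew. Math. {\bf 532}(2001), 223--235.

\bibitem[Kv64]{krivine} Krivine, J.L.: Anneaux pr\'eordonn\'es, J. Analyse Math. {\bf 12}(1964), 307--326.

\bibitem[L05]{lasserre} Lasserre, J.B.: Polynomial programming: LP-relaxations also converge, SIAM J. Optim. {\bf 15}(2005), 383--393.

\bibitem[MW96]{mw} Macintyre, A. and A.J. Wilkie: On the decidability of the real exponential field, In: {\it Kreiseliana}, A K Peters, Wellesley, 1996, 441--467.

\bibitem[M08]{marshall} Marshall, M.: {\it Positive Polynomials and Sums of Squares}, Amer. Math. Soc., Providence, 2008.

\bibitem[PD01]{PD} Prestel, A. and C.N. Delzell: {\it Positive Polynomials}, Springer, Berlin, 2001.

\bibitem[PD11]{PD11} Prestel, A. and C.N. Delzell: {\it Mathematical Logic and Model Theory}, Springer, London, 2011.

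\bibitem[PS13]{ps} Putinar, M. and C. Scheiderer: Quillen property of real algebraic varieties, arXiv:1304.0947.

\bibitem[S91]{sch91} Schm\"udgen, K.: The $K$-moment problem for compact semi-algebraic sets, Math. Ann. {\bf 289}(1991), 203--206.

\bibitem[S24]{sch24} Schm\"udgen, K.: On the Archimedean Positivstellensatz in real algebraic geometry, arXiv:2401.09373.

\bibitem[SS22]{ss} Schm\"udgen, K. and M. Sch\"otz: Positivstellens\"atze for semirings, arXiv:2207.02748.

\bibitem[Schw05]{schw05} Schweighofer, M.: Certificates for nonnegativity of polynomials with zeros on compact semialgebraic sets, Manuscripta Math. {\bf 117}(2005), 407--428.

\bibitem[SW05]{sw} Speyer, D. and L. Williams: The tropical totally positive Grassmannian, J. Algebraic Combin. {\bf 22}(2005), 189--210.

\bibitem[Wa09]{wagner} Wagner, S.: Archimedean quadratic modules: a decision problem for real multivariate polynomials, Dissertation, Universit\"at Konstanz, 2009.

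\end{thebibliography}

\end{document}
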